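# Persistent soliton bistability in photonic graphene nanoribbons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discrete solitons in honeycomb waveguide arrays of finite width with Kerr nonlinearity. We prove that every armchair or zigzag ribbon at least four hexagons wide carries a broad and a narrow stable soliton of the same power, and that its ground state jumps between the two types. Geometry-induced bistability, previously found numerically and attributed to armchair ribbons of intermediate width, therefore occurs for both edges and at all larger widths. For wide ribbons of any orientation, the bistable range extends almost to the Townes power.

Honeycomb waveguide arrays reproduce the band structure of graphene and add a strong nonlinearity to it [1]. Molina and Kivshar [2] computed the solitons of ribbons cut from such arrays and found a bistable power curve for the armchair ribbon of width four. They reported that the effect is lost by width eight, and that zigzag ribbons show almost no such regime. Computations for kagome ribbons also found bistability only at an intermediate width [3]. Related transitions have been found numerically for polarons on nanotubes [4].

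Rigorous results concern other settings. Infinite planar lattices have an excitation threshold [5]. Reflecting walls stabilize continuum beams below the Townes power [6]. Ground states of equal power but different frequencies exist on metric graphs, including the ladder, and on Neumann polygons, when the nonlinearity exponent is close enough to the critical one [7]. These results do not determine which Kerr lattice ribbons are bistable.

In this Letter we prove that bistability holds from width four onward for both edge geometries, with an explicit interval of powers. The main tool is an energy barrier between broad and narrow beams that does not depend on the edges. No simulations are used.

We take the bond length, coupling and Kerr coefficient equal to one. A *ribbon* is a connected set of honeycomb sites that is invariant under a lattice translation and has finitely many sites per period. It has *inner width* $L$ if it contains all sites of an open straight strip of width $L$. The armchair ribbon of width $w$ consists of $2w+1$ rows of dimers, and the zigzag ribbon of width $w$ consists of $w+1$ zigzag chains. For $w=1$ these have the band edges $1+\sqrt2$ and $(1+\sqrt{17})/2$ given in [2].

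With $A$ the adjacency matrix, the coupled-mode equations are

$$i\,\frac{du_x}{dz}+(Au)_x+|u_x|^2u_x=0. \tag{1}$$

A soliton is a solution $ue^{i\beta z}$ of finite nonzero power $P=\|u\|_2^2$. We write $u=\sqrt P\,v$ and extend $v$ by zero to the whole lattice. The flow conserves $P$ and the energy per unit power,

$$e(v)=D(v)-\frac P2\,q(v),\qquad D(v)=\sum_{\text{bonds}}|v_x-v_y|^2,\qquad q(v)=\sum_x|v_x|^4 .$$

Here $D(v)=\langle v,(3-A)v\rangle$, and $1/q$ is the participation number. The infimum of $D$ over unit vectors is $\mu=3-\beta_m$, where $\beta_m$ is the upper band edge of the ribbon. A *ground state* is a global minimizer of $e$. For $0<s<1$ we define, over unit vectors on the ribbon,

$$e_-=\inf_{q\le s}e,\qquad e_+=\inf_{q\ge s}e,\qquad B=\inf_{q=s}e .$$

Our solitons are minimizers for $e_-$ or $e_+$. We call them *stable* in the sense of Cazenave and Lions [8]: any input sufficiently close in $\ell^2$ to that set of minimizers stays close to it for all $z$.

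**Theorem 1.** *Consider an armchair or zigzag ribbon with $w\ge4$, or any ribbon with $L\ge10.2$. Let $s_0=25/81$.*

*(a) For $0<P\le\max\{4.39,\ 4.86-6.48\mu\}$ there is a stable positive soliton with $q<s_0$ (broad).*

*(b) For $P\ge4.37$ there is a stable positive soliton with $q>s_0$ (narrow).*

*(c) Ground states exist for all $P>0$. There is a power $P_c$ below which they are all broad and above which they are all narrow. At $P_c$ both types occur, with different propagation constants.*

For example, the armchair ribbon with $w=8$ has $\mu=2-2\cos(\pi/18)$, so it is bistable at least for $4.37\le P\le4.66$. The bound in (b) may be compared with the computed minimum power of site-centered solitons on the infinite honeycomb lattice, which is $4.14$ in our units [9].

We first show how a barrier produces stable solitons, using a local form of the concentration-compactness method [8].

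**Lemma 1.** *On any ribbon, $e_-<\mu$ for all $P>0$ and $0<s<1$. Moreover:*

*(i) If $e_\pm<B$ for one of the signs, then that infimum is attained and its minimizers give stable solitons. They are positive up to a phase, and $\beta=3-e+Pq/2$.*

*(ii) Suppose that $\min(e_-,e_+)<B$ on $[P_1,P_2]$, with $e_-<e_+$ at $P_1>0$ and $e_+<e_-$ at $P_2$. Then the conclusion of Theorem 1(c) holds at the level $s$, with $P_1<P_c<P_2$.*

*Proof.* Let $\varphi$ be the positive periodic band-edge mode. For real $f$ of finite support,

$$D(\varphi f)-\mu\|\varphi f\|_2^2=\sum_{\text{bonds}}\varphi_x\varphi_y(f_x-f_y)^2 .$$

A tent function $f$ of length $n$ gives a normalized state with $D=\mu+O(n^{-2})$ and $q$ of order $1/n$. Hence $e_-<\mu$.

(i) Let $v_n$ be a minimizing sequence. Then $q(v_n)$ stays away from zero, either because $q\ge s$ or because $e_-<\mu$. Since $q\le\|v_n\|_\infty^2$, translates of a subsequence converge weakly to some $v\ne0$.

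Suppose that $a=\|v\|_2^2<1$, and let $v_n(\xi)$ be the normalization of

$$\sqrt{1+\xi/a}\;v+\sqrt{1-\xi/(1-a)}\;(v_n-v).$$

The energy is Lipschitz on the unit sphere. So for small $|\xi|$ and large $n$ this path has energy below $B$ and cannot cross $q=s$. Along a subsequence, $e(v_n(\xi))$ converges to a quadratic polynomial in $\xi$, because all cross terms vanish. This polynomial is strictly concave and equals $e_\pm$ at $\xi=0$. It is therefore below $e_\pm$ for some arbitrarily small $\xi$, a contradiction.

Thus $v_n\to v$ strongly, and $v$ is a minimizer with $q\neq s$. The Lagrange multiplier rule gives the stationary equation and the formula for $\beta$. Since $|v|$ is also a minimizer, connectedness gives positivity up to a phase.

Now take inputs converging to the set of minimizers. Their normalized evolutions have energies tending to $e_\pm$ uniformly in $z$, so they never reach $q=s$. Evaluated at arbitrary distances $z_n$, they form a minimizing sequence and hence approach the set of minimizers. This proves stability.

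(ii) As functions of $P$, both $e_\pm+Ps/2$ are continuous. The one with the minus sign is nondecreasing and the other is nonincreasing. They meet at some $P_c$, where (i) gives minimizers with $q_-<s<q_+$. Using these as trial states gives $e_-<e_+\le B$ for $P<P_c$, and $e_+<e_-\le B$ for $P>P_c$. At $P_c$ we have $\beta_+-\beta_-=P_c(q_+-q_-)/2>0$. ∎

The barrier comes from the following inequality on the infinite lattice.

**Lemma 2.** *Let $K(u)=\langle u,(\frac72-A)u\rangle$. If $\|u\|_2^2\le\frac95\|u\|_4^2$, then $K(u)\ge\frac94\|u\|_4^2$.*

For unit vectors this says that $q\ge s_0$ implies $D\ge3/4$. Hence on every ribbon, at the level $s_0$,

$$B\ge\frac34-\frac{25}{162}P. \tag{2}$$

*Proof.* We may assume $u\ge0$. We may also assume finite support, since deleting all sufficiently small values preserves the hypothesis. Normalize the maximum to be $u_0=1$, at the origin. Call the origin and its three neighbors the *star*, and all other sites *far*.

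*Step 1: rearrangement.* We use polarization, a standard device on graphs [10]. The perpendicular bisector of a bond is a mirror of the lattice, and every bond crossing it is mapped to itself. In each pair of mirror sites, put the larger value on the side of the origin. This preserves all norms and does not decrease $\langle u,Au\rangle$.

Each nontrivial operation lowers $\sum u_x|x|^2$, and only finitely many arrangements have a smaller sum. We may therefore assume that no such operation changes $u$.

Let $t_1\ge t_2\ge t_3$ be the values at the neighbors of the origin, and let $m$ be the largest far value. Every far site has a neighbor closer to the origin, where $u$ is at least as large. So $m$ is attained at a second neighbor, adjacent to some first neighbor $j$, and $m\le t_j$. The bisector of the bond $0j$ maps this site to another first neighbor $i$, so also $m\le t_i$. Hence

$$m\le t_2. \tag{3}$$

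*Step 2: elimination of the far sites.* For $\beta>3$, the known elliptic-integral formula for the honeycomb Green function [11] can be written with the arithmetic-geometric mean as

$$(\beta-A)^{-1}_{00}=\frac{\beta}{\operatorname{AGM}\big(\sqrt{(\beta-1)^3(\beta+3)},\ \sqrt{(\beta+1)^3(\beta-3)}\big)} .$$

At $\beta=7/2$ the mean is $\operatorname{AGM}(5\sqrt{65}/4,\,27/4)=8.33062\ldots$, so the diagonal value is $G_0=0.42013\ldots$. The values at first and second neighbors are $G_1=(\frac72G_0-1)/3$ and $G_2=(\frac72G_1-G_0)/2$. With $\theta=G_2/G_1=0.4105\ldots$, we have

$$G_0<0.4202,\qquad \theta^2<0.169,\qquad \tfrac72-2\theta>2.678 .$$

Write $u=h+r$, where $h\in\ell^2$ equals $u$ on the star and $(\frac72-A)h=0$ at far sites. Then $K(u)=K(h)+K(r)$ and $|r_x|^2\le G_0K(r)$. Comparison with the Green function, by the maximum principle, gives $h\le\theta t_1$ at far sites. Thus

$$m\le\theta t_1+\sqrt{G_0K(r)}. \tag{4}$$

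Solving for $h$ at the far sites gives

$$K(h)=\tfrac72-2\sum t_i+\tfrac72\sum t_i^2-\sum J_{ij}t_it_j ,$$

where $J$ is a symmetric matrix with nonnegative entries. Its row sums are $2\theta$, as one sees by taking all $t_i=1$. Therefore

$$K(h)\ge\tfrac72+\sum(2.678\,t_i^2-2t_i).$$

*Step 3: the star.* Put

$$S_0=\Big(1+\sum t_i^4\Big)^{1/2},\qquad \Delta=K(h)-\tfrac94S_0,\qquad \tau=\min(t_1^2,\tfrac14).$$

Concavity of the square root gives $\Delta\ge\frac54+\sum g(t_i)$, where

$$g(t)=2.678t^2-2t-\tfrac94\big(\sqrt{1+t^4}-1\big).$$

On $[0,1]$ we have both $g\ge-0.4035$ and $g\ge0.158t^2-0.443$. To check this, isolate the square root and square. With $x=t-0.45$ in the first case and $x=t-0.5$ in the second,

$$\begin{aligned}
&(2.678t^2-2t+2.6535)^2-\tfrac{81}{16}(1+t^4)\\
&\quad=0.000580\ldots+0.03818\ldots x+x^2(6.313\ldots-6.915\ldots x+2.109\ldots x^2),\\[2pt]
&(2.52t^2-2t+2.693)^2-\tfrac{81}{16}(1+t^4)\\
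&\quad=0.01742\ldots-0.11533x+x^2(4.38457-7.5042x+1.2879x^2).
\end{aligned}$$

For $t\in[0,1]$ the final brackets exceed $2.5$ and $0.63$, respectively. The resulting quadratics have negative discriminants, so both expressions are positive. It follows that $\Delta\ge\max(0.0395,\ 0.158t_1^2)$, and hence

$$\theta^2t_1^2/\Delta\le4.28\,\tau. \tag{5}$$

Next put $N_0=1.8S_0-1-\sum t_i^2$. We claim that

$$N_0\le(0.8-0.84\tau)(S_0-0.9t_2^2). \tag{6}$$

It suffices to show

$$(1+0.84\tau)S_0\le1+t_1^2+0.28t_2^2+t_3^2 .$$

For $t_1^2\le\frac14$ we have $S_0\le1+\frac18\sum t_i^2$. The left side is then at most $1+0.84t_1^2+0.152\sum t_i^2$, which is enough.

For $t_1^2\ge\frac14$ the left side is convex in $(t_1^2,t_2^2,t_3^2)$, so we need only check the vertices of the allowed polytope. Those with $t_1^2=\frac14$ are already covered. At $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$ the inequality reads $1.21\sqrt2\le2$, $1.21\sqrt3\le2.28$ and $2.42\le3.28$. This proves (6).

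*Step 4: conclusion.* Write $\|u\|_4^2=S_0+y$, and suppose that the lemma fails. Then $\Delta+K(r)<\frac94y$, so $y>0$. By (4), (5) and the Cauchy–Schwarz inequality,

$$m^2\le\big(G_0+\theta^2t_1^2/\Delta\big)\big(\Delta+K(r)\big)\le\tfrac94y\,(0.4202+4.28\tau).$$

By hypothesis the far sites carry power at most $N_0+1.8y$. Therefore

$$2S_0y\le\sum_{\text{far}}u_x^4\le m^2(N_0+1.8y).$$

Using (3), we obtain $2y(S_0-0.9t_2^2)\le m^2N_0$. Then (6) and the bound on $m^2$ give

$$2\le\tfrac94(0.8-0.84\tau)(0.4202+4.28\tau).$$

The right side increases on $[0,\frac14]$ and equals $1.978\ldots$ at $\tau=\frac14$. This is a contradiction. ∎

*Proof of Theorem 1.* We exhibit states below the barrier (2) on both sides of it.

*Narrow state.* The shells at graph distances $0,\dots,4$ from a site contain $1,3,6,9,12$ sites. Successive shells are joined by $3,6,12,15$ bonds. This cluster fits in each ribbon of the theorem. Give the shells the amplitudes $100,31,9,3,1$. After normalization,

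$$D=\frac{17700}{13462}<1.3149,\qquad q=\frac{102810670}{13462^2}>0.5673. \tag{7}$$

At $P=4.37$ this state has $e<0.0754$, whereas $B>0.0756$. Since $q>s_0$, it stays below the bound (2) for all larger $P$. Lemma 1 gives (b).

*Broad states.* Armchair and zigzag ribbons with $w\ge4$ contain those with $w=4$, so we treat only the latter. We use $\psi_jf(x)$, where $j$ labels the rows, $x$ is the coordinate along the ribbon, and $f(x)=\operatorname{sech}(x/3)$.

On any grid of spacing $\ell\le\sqrt3$, Poisson summation gives $\sum f^2=6/\ell$ and $\sum f^4=4/\ell$, with relative errors below $3\cdot10^{-6}$ and $10^{-4}$. Indeed, the $n$th harmonics have relative sizes $\eta/\sinh\eta$ and $(1+\eta^2/\pi^2)\eta/\sinh\eta$, where $\eta=3\pi^2|n|/\ell$. Also,

$$f(x)f(x+d)=\frac{1}{3\sinh(d/3)}\int_x^{x+d}f^2 .$$

So a bond of longitudinal extent $d$ contributes $6\chi(d)/\ell$, with the first of these errors, where $\chi(d)=(d/3)/\sinh(d/3)\ge1-d^2/54$.

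In the armchair geometry take $\psi_j=\sin(\pi j/10)$ for $1\le j\le9$. The columns lie at $x\in\{0,1\}+\frac32\mathbb Z$, and each has $\sum\psi_j^2=5/2$ and $\sum\psi_j^4=15/8$. Up to the errors above,

$$D=3-\chi(1)-2\cos(\pi/10)\chi(\tfrac12),\qquad q=1/40 .$$

Including the errors, $D<0.1254$ and $0.0249<q<s_0$.

In the zigzag geometry there are ten rows of spacing $\ell=\sqrt3$. Take $\psi=(6,9,14,16,18,18,16,14,9,6)$, for which $\sum\psi_j^2=1786$ and $\sum\psi_j^4=433570$. Per period, the products $\psi_j\psi_{j+1}$ sum to $1760$ over oblique bonds and to $828$ over transverse bonds. Up to the errors above,

$$D=3-\frac{1760\,\chi(\sqrt3/2)+828}{893},\qquad q=\frac{\sqrt3}{9}\cdot\frac{433570}{1786^2}.$$

Including the errors, $D<0.1294$ and $0.0261<q<s_0$.

At $P=4.39$ both states have $e<0.0722$, whereas $B>0.0725$. They stay below the bound (2) for all smaller $P$. In addition, on any ribbon, (2) gives $e_-<\mu\le B$ whenever $P\le4.86-6.48\mu$. This proves (a) for the two standard geometries.

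*Other edges.* Let $L\ge10.2$ and $k=3.16/L$, and let $y$ be the signed distance from the midline of the strip. The transverse components $d_j$ of the three bonds leaving a site of the first sublattice satisfy $\sum d_j=0$ and $\sum d_j^2=3/2$. Hence $\sum e^{ikd_j}=\lambda e^{i\gamma}$ with $\lambda\ge3-3k^2/4$ and $|\gamma|<0.003$.

The function $\psi=\cos(ky\pm\gamma/2)$, with the upper sign on the first sublattice, solves $A\psi=\lambda\psi$ on the infinite lattice. Its central positive half-wave lies inside the strip. Restricting $\psi$ to this half-wave discards only nonpositive neighboring values, so the restriction satisfies $A\psi\ge\lambda\psi$. Thus $\beta_m\ge\lambda$, that is,

$$\mu<7.5/L^2 . \tag{8}$$

This gives $4.86-6.48\mu>4.39$ and completes (a).

*Ground states.* We have shown that $\min(e_-,e_+)<B$ for every $P$. At $P=1$, Lemma 2 gives $e_+\ge\frac14>e_-$. At $P=9$, a single excited site gives $e_+\le-\frac32<-\frac92s_0\le e_-$. Lemma 1(ii) proves (c). ∎

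For wide ribbons the bistable range is much larger. Let $\Phi$ be the Townes profile, the positive radial decaying solution of $\nabla^2\Phi-\Phi+\Phi^3=0$ in the plane. It satisfies $\int\Phi^2=\int|\nabla\Phi|^2=\frac12\int\Phi^4=M\approx11.70$, and it optimizes the inequality [12]

$$\int F^4\le\frac2M\int|\nabla F|^2\int F^2. \tag{9}$$

In lattice units the Townes power is $P_T=M/\sqrt3\approx6.76$. Following [5], the excitation threshold of the infinite lattice is $P_*=\inf 2D/q>0$. By (7), $P_*<4.64$.

**Theorem 2.** *There are absolute constants $C$ and $L_0$ such that every ribbon with $L\ge L_0$ has the following properties.*

*(a) For $0<P\le P_T-C(\ln L/L)^2$ there is a stable positive soliton with $q\le C(\ln L/L)^2$ and $0<\beta-\beta_m\le C(\ln L/L)^2$. In particular, the ribbon is bistable throughout*

$$4.37\le P\le P_T-C(\ln L/L)^2 .$$

*(b) At some power $P_J$ the ground state jumps from $q<15/L^2$ to $q>1/C$. Moreover, $P_J\to P_*$ as $L\to\infty$.*

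*(c) If $s\to0$ and $sL^2\to\infty$, then $B=\frac12(P_T-P+o(1))s$. Thus the barrier on these scales changes sign at $P_T$.*

We need a lattice version of (9). Linear interpolation is a familiar way to transfer such inequalities (see [13] for hexagonal metric grids). Here we also need a remainder of second order.

**Lemma 3.** *Every unit vector on the honeycomb lattice satisfies $D\ge\frac12P_Tq-Cq^2$.*

*Proof.* We may assume that $v\ge0$, that $q$ is small (by enlarging $C$), and that $D\le P_Tq/2$. Let $\Lambda$ be either triangular sublattice, with area $\alpha=3\sqrt3/2$ per site, and put $N_\Lambda=\sum_\Lambda v^2$. Since $3-D\le6\sqrt{N_\Lambda(1-N_\Lambda)}$, we have $N_\Lambda\ge1/4$.

Write $\delta v$ for the difference along an edge of $\Lambda$. Applying $\sum_{i<j}(a_i-a_j)^2\le3\sum_i(a_i-c)^2$ around each site of the other sublattice gives $\sum(\delta v)^2\le3D$.

For $f\ge0$ on $\Lambda$, the piecewise linear interpolant $F$ satisfies

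$$\int|\nabla F|^2=\frac1{\sqrt3}\sum(\delta f)^2,\qquad \int F^2\le\alpha\sum f^2,$$

$$\alpha\sum f^4\le\int F^4+C\sum\bar f^{\,2}(\delta f)^2 .$$

The bar denotes the larger endpoint value on an edge. The last estimate holds because vertex quadrature is exact for linear functions, and the Hessian of $F^4$ on a triangle is $12F^2\nabla F\otimes\nabla F$. By (9), there is an absolute constant $\nu$ such that $0\le f\le v$ implies

$$\sum_\Lambda f^4\le\frac{2N_\Lambda}{3P_T}\sum(1+\nu\bar v^2)(\delta f)^2 .$$

Choose $f=v-\nu v^3$. Since $v^2\le\sqrt q$ is small, $|\delta f|\le(1-\nu\bar v^2)|\delta v|$. The right side is therefore at most $2N_\Lambda D/P_T$.

On the left, $f^4\ge v^4-4\nu v^6$. The planar inequality $\int F^6\le C(\int|\nabla F|^2)^2\int F^2$, applied to the interpolant of $v$, gives $\sum_\Lambda v^6\le CD^2$. Adding the two sublattices yields $q\le2D/P_T+CD^2$. Since $D\le P_Tq/2$, the lemma follows. ∎

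*Proof of Theorem 2.* Let $\zeta$ be a smooth radial cutoff, equal to $1$ for $|x|\le\frac14$ and to $0$ for $|x|\ge\frac12$. Sample $U(x)=\Phi(\kappa x)\zeta(x/L)$ on the lattice, centered on the midline, with $\kappa$ small and $\kappa L$ large.

In the variable $\kappa x$ these functions are bounded in Schwartz space. Poisson summation therefore replaces the sublattice sums of $U^2$, $U^4$ and squared bond differences by integrals, with relative error $O(\kappa^2)$. The cutoff adds a relative error $O(e^{-\kappa L/4})$. For each bond vector $d$ we also have $\int|U(x+d)-U(x)|^2\le\int|d\cdot\nabla U|^2$. With $\epsilon=\kappa^2+e^{-\kappa L/4}$, the normalized state thus obeys

$$q=\frac{\alpha\kappa^2}{M}\big(1+O(\epsilon)\big),\qquad D\le\frac{P_T}2\,q\,\big(1+O(\epsilon)\big). \tag{10}$$

Choosing $\kappa$ so that $q=s$, and using Lemma 3 for the lower bound, proves (c).

For (a), take $\kappa=8\ln L/L$, call the resulting state $v_1$, and set $q_1=q(v_1)$ and $s=2q_1$. Now $\epsilon=O(q_1)$, so Lemma 3 and (10) give

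$$B-e(v_1)\ge\tfrac12(P_T-P)q_1-Cq_1^2 .$$

This is positive in the stated range, and Lemma 1 provides a stable soliton with $q<2q_1$. Since $-Pq/2\le e<\mu$, it has $0<\beta-\beta_m\le\mu+Pq$. Estimate (8) finishes (a).

For (b), use Lemma 3 to fix $s$ such that $D\ge3q$ whenever $q\le s$. For $P\le5$ such states have $e\ge q/2$. So for large $L$ we have $B\ge s/2>\mu>e_-\ge0$, and minimizers for $e_-$ have $q<2\mu<15/L^2$.

At $P_1=P_*-2\mu/s$, the definition of $P_*$ gives $e_+\ge\mu>e_-$. At any fixed $P_2\in(P_*,5]$, some finitely supported state has negative energy. It fits in every sufficiently wide ribbon, so $e_+<0\le e_-$. Lemma 1(ii) places a jump between $P_1$ and $P_2$, which proves (b). ∎

Part (a) suggests why the effect is easy to miss numerically. The broad solitons it provides all lie within $O((\ln L/L)^2)$ of the band edge in $\beta$, although their powers range from zero almost to $P_T$.

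Finally, bistability also persists in the kagome geometry of [3].

**Corollary.** *Every kagome ribbon of sufficiently large inner width has a broad and a narrow stable soliton for each $8\le P\le10$.*

*Proof.* Lemma 1 holds with the coordination number $4$ in place of $3$. The triangles of the kagome lattice form a honeycomb lattice. Let $c$ be the mean of $v$ on each triangle, and let $D_K$ be the kagome bond sum. Then

$$D_K=3\sum_T\sum_{x\in T}|v_x-c_T|^2\ge\tfrac32D(c).$$

Suppose that $q\to0$ and $D_K\le6q$. The identity above and the triangle inequality give $\|c\|_2^2\to\frac23$ and $\|c\|_4^4=(\frac23+o(1))q$. Lemma 3 then yields $D_K\ge(\frac34P_T-o(1))q$. So there is a fixed small $s$ such that $q=s$ implies $D_K\ge5.05s$.

For $P\le10$ it follows that $B\ge0.05s$. This exceeds $\mu$, and hence $e_-$, in wide ribbons, because $\mu\to0$. For $P\ge8$, a single excited site gives $e_+\le4-P/2\le0<B$. Lemma 1(i) applies on both sides. ∎

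In conclusion, we have proved that geometry-induced bistability occurs in all armchair and zigzag photonic graphene ribbons of width at least four, and in all sufficiently wide ribbons with other periodic edges. As the width grows, the ground state jumps near the excitation threshold of the infinite lattice, while stable broad solitons survive almost to the Townes power. We have not decided the cases $w\le3$, shown that the two soliton families lie on one connected power curve, or proved that the endpoints of our intervals are optimal.
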